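# Short proofs of two characterizations by binomial complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigo, Stipulanti and Whiteland used binomial complexities to characterize Parikh-collinear morphisms, and also the recurrent words obtained by iterating the Thue–Morse morphism. We give short, self-contained proofs of both theorems. Equivalences between words come from one substitution into the Magnus transform. Inequivalences come from the order of vanishing at $1$ of a one-variable polynomial. Our proof of the Thue–Morse characterization needs its hypothesis only at large lengths.

## 1. The theorems and what is new

Alphabets are finite, and positions are numbered from $0$. Let $\binom uw$ be the number of occurrences of $w$ as a subsequence of $u$. For $k\ge0$, write $u\sim_k v$ if $|u|=|v|$ and $\binom uw=\binom vw$ whenever $|w|\le k$. This relation is compatible with concatenation, and $\sim_1$ is abelian equivalence.

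The *$k$-binomial complexity* $\mathsf b^k_x(n)$ of an infinite word $x$ is the number of $\sim_k$-classes among its factors of length $n$ [RS]. We write $\rho_x=\mathsf b^1_x$. An infinite word is *aperiodic* if it is not ultimately periodic, and *recurrent* if each of its factors occurs infinitely often.

A morphism $f\colon A^*\to B^*$, possibly erasing, is *Parikh-collinear* if the letter-count vectors of the words $f(a)$, $a\in A$, are all multiples of one vector. It has *property $P_k$* if $\mathsf b^{k+1}_{f(x)}$ is bounded whenever $\mathsf b^k_x$ is bounded. If $f(x)$ is finite, its complexity is trivially bounded.

**Theorem A** ([RSW, Theorem 3.5]). *For a morphism $f$, the following are equivalent:*

1. *$f$ is Parikh-collinear;*
2. *$f$ has $P_k$ for every $k\ge0$;*
3. *$f$ has $P_k$ for some $k\ge0$.*

Let $\varphi\colon 0\mapsto01,\ 1\mapsto10$ be the Thue–Morse morphism, with fixed point $t=01101001\cdots$. We call $\varphi^k(0)$ and $\varphi^k(1)$ the *$k$-blocks*. Proper prefixes and suffixes may be empty.

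**Theorem B** (cf. [RSW, Theorems 4.2 and 5.2]). *Let $k\ge1$.*

**(a)** *If $y$ is an aperiodic binary word and $x$ is $\varphi^k(y)$ or any of its suffixes, then $\mathsf b^j_x=\mathsf b^j_t$ for $1\le j\le k$.*

**(b)** *Let $x$ be a recurrent binary word such that*
$$\mathsf b^j_x(2^{j-1}n)=\mathsf b^j_t(2^{j-1}n)\qquad\text{for }1\le j\le k\text{ and all sufficiently large }n.$$
*Then $x=p\,\varphi^k(y)$, where $p$ is a proper suffix of a $k$-block and $y$ is an aperiodic binary word.*

In [RSW], part (b) is proved assuming equality at every length, so the version above is stronger. We do not revisit the results of [RSW] on Sturmian words or on Lejeune's questions.

### Previous proofs

The case $k=0$ of Theorem A is due to Cassaigne, Richomme, Saari and Zamboni [CRSZ, Theorem 11]. The general proof in [RSW] uses that case, Whiteland's theorem on binomial commutation [W], and an explicit expansion of $\binom{f(u)}{w}$ regrouped over abelian classes.

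For aperiodic words with equality at all lengths, the case $k=1$ of Theorem B is due to Richomme, Saari and Zamboni [RSZ, Theorem 3.3]. The proof of (b) in [RSW] uses that theorem. It also uses the formula for $\mathsf b^k_t$ of Lejeune, Leroy and Rigo [LLR], together with their classification of equivalent factors and their multiplicity computations. It then classifies ambiguous factorizations, derives a counting formula with correction terms, and analyses a least counterexample.

Golafshan, Rigo and Whiteland [GRW] later extended [LLR] to larger alphabets by direct subword counts. I know of no other proofs of Theorems A and B.

### What is new

The proofs below use none of these results. The only outside fact they need is the classical aperiodicity of $t$. There are four simplifications.

- A substitution by commuting elements replaces the expansion of $\binom{f(u)}w$ (Lemma 1).
- One polynomial gives all the inequivalences we need (Lemma 2). In particular, rounding its derivative at $1$ locates the block boundaries in a factor (Lemma 3). This replaces the use of [W] and [LLR].
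- Part (b) is proved at large lengths only. Ambiguous factorizations and correction terms never arise, and $k=1$ needs no separate proof.
- Part (a) reduces to a four-line table for a single application of $\varphi$ (Lemma 5).

The Magnus transform is classical [L, Chapter 6]. The polynomial test is a standard tool in sequence reconstruction [KR, S], and its behaviour under $\varphi$ goes back to Prouhet [P]. From [RSW] I keep the induction on $k$ in part (b) and the idea of counting edges of abelian Rauzy graphs, called *types* below. The statements of Lemma 1, Lemma 3 and Corollary 4 are essentially special cases of Propositions 3.9, 4.17 and 5.5 of [RSW]. They are proved here from scratch. In Section 3, the use of balance and the choice of the morphism $g$ follow [CRSZ].

## 2. Two tools

**Lemma 1.** *If $f$ is Parikh-collinear, $k\ge1$ and $u\sim_k v$, then $f(u)\sim_{k+1}f(v)$.*

*Proof.* Treat the letters as noncommuting variables over $\mathbb Q$. The Magnus transform of $u=u_0\cdots u_{n-1}$ is
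$$\mu(u)=(1+u_0)\cdots(1+u_{n-1})=\sum_w\binom uw\,w .$$
All terms of $D=\mu(u)-\mu(v)$ have degree at least $k+1$. By collinearity, there are a linear form $L$ and scalars $r_a$ such that
$$\mu(f(a))-1=r_aL+(\text{terms of degree}\ge2)\qquad(a\in A).$$

Substituting $\mu(f(a))-1$ for each letter $a$ turns $D$ into $\mu(f(u))-\mu(f(v))$. Substituting $r_aL$ instead changes the result only in degrees at least $k+2$. The second substitution gives $0$, because the elements $1+r_aL$ commute and $u$ is a rearrangement of $v$. Hence $\mu(f(u))$ and $\mu(f(v))$ agree up to degree $k+1$. ∎

Since $\varphi$ is Parikh-collinear, we obtain
$$w\sim_1w'\ \Longrightarrow\ \varphi^k(w)\sim_{k+1}\varphi^k(w')\qquad(k\ge0).\tag{1}$$

Now mark one letter of the alphabet. In $\{0,1\}$ we mark $0$. Put $h(a)=1$ for the marked letter and $h(a)=-1$ for all others, and define
$$H_u(X)=\sum_i h(u_i)X^i,\qquad h(u)=H_u(1).$$
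We call $h(u)$ the *height* of $u$. Binary words of equal length are abelian equivalent exactly when their heights agree.

For $|u|=|v|$, let $\nu(u,v)\in\{0,1,\dots,\infty\}$ be the order of vanishing of $H_u-H_v$ at $X=1$. Clearly $\nu(pus,pvs)=\nu(u,v)$.

**Lemma 2.** *Let $|u|=|v|$.*

**(i)** *If $u\sim_kv$, then $\nu(u,v)\ge k$.*

**(ii)** *If $u,v$ are binary and $\psi$ is a morphism with $|\psi(0)|=|\psi(1)|=\ell\ge1$, then*
$$\nu(\psi(u),\psi(v))=\nu(\psi(0),\psi(1))+\nu(u,v).$$
*In particular, $\nu(\varphi(u),\varphi(v))=1+\nu(u,v)$.*

*Proof.* (i) The coefficient of $Y^j$ in $H_u(1+Y)$ is
$$\sum_i\binom ij h(u_i)=\sum_{|w|=j}\ \sum_{a}h(a)\binom u{wa},$$
as one sees by sorting the subsequences of length $j+1$ by their last position. For $j<k$, the right side is the same for $u$ and $v$.

(ii) Comparing the two images block by block gives
$$H_{\psi(u)}(X)-H_{\psi(v)}(X)=\tfrac12\bigl(H_{\psi(0)}(X)-H_{\psi(1)}(X)\bigr)\bigl(H_u(X^\ell)-H_v(X^\ell)\bigr).$$
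Replacing $X$ by $X^\ell$ preserves the order of vanishing at $1$. For the last assertion, note that $H_{01}-H_{10}=2(1-X)$. ∎

We also use a familiar observation. Sliding a window of length $n$ by one position changes each letter count by at most $1$, so each count takes all values between its extremes. In particular, the heights of the length-$n$ factors of an infinite binary word $z$ form a progression with step $2$ and $\rho_z(n)$ terms.

## 3. Proof of Theorem A

**1 ⇒ 2.** Suppose that $\mathsf b^k_x\le K$ and that $f(x)$ is infinite. Every sufficiently long factor of $f(x)$ has the form $p\,f(u)\,s$, where $u$ is a factor of $x$ and $|p|,|s|\le\max_a|f(a)|$. There are finitely many pairs $(p,s)$. It therefore suffices to bound, independently of $N$, the number of $\sim_{k+1}$-classes of such words $f(u)$ of length $N$. For $k=0$, collinearity gives at most one class.

Let $k\ge1$. Since $\rho_x\le K$, the letter counts of equally long factors of $x$ differ by less than $K$. So the lengths of their images differ by at most some constant $C$. Choose a factor whose image is longer than $2C$, and let $d$ be its length. Then every factor of length $d$ has an image longer than $C$. For factors $u,v$ with $|u|\ge|v|+d$, this gives
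$$|f(u)|>(|f(v)|-C)+C=|f(v)|.$$
Hence the factors $u$ with $|f(u)|=N$ have at most $d$ different lengths, and they lie in at most $dK$ classes of $\sim_k$. By Lemma 1, their images lie in at most $dK$ classes of $\sim_{k+1}$.

**2 ⇒ 3** is trivial.

**3 ⇒ 1.** Suppose that $f(a)$ and $f(b)$ have linearly independent letter-count vectors, and fix any $k\ge0$. Define
$$g(0)=a^{|f(b)|},\qquad g(1)=b^{|f(a)|},\qquad\psi=f\circ g.$$
The words $\psi(0)$ and $\psi(1)$ have equal length, but some letter occurs in them a different number of times. Mark that letter in the target alphabet, so that $\nu(\psi(0),\psi(1))=0$.

Let $z$ be an infinite binary word containing every finite binary word, and put $x=g(\varphi^k(z))$. Then $\mathsf b^k_x$ is bounded. This is trivial for $k=0$. For $k\ge1$ it follows from $k$ applications of 1 ⇒ 2, because $x=(g\circ\varphi)(\varphi^{k-1}(z))$ and both $\varphi$ and $g\circ\varphi$ are Parikh-collinear.

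For every $n$, however, $f(x)$ contains the $n+1$ equally long factors
$$\psi(\varphi^k(0^i1^{n-i})),\qquad0\le i\le n.$$
By Lemma 2(ii), any two of them have $\nu=k$. By Lemma 2(i), no two are $\sim_{k+1}$-equivalent. Thus $f$ fails $P_k$. ∎

## 4. Counting classes of factors

From now on all words are binary, and $\bar a=1-a$.

**Lemma 3.** *Let $k\ge0$, and let $u=p\,\varphi^k(w)\,s$ and $u'=p'\varphi^k(w')\,s'$ have equal length. Assume that $p,p'$ are proper suffixes of $k$-blocks, that $s,s'$ are proper prefixes of $k$-blocks, and that each of $w,w'$ contains both letters. Then*
$$u\sim_{k+1}u'\iff p=p',\quad s=s',\quad w\sim_1w'.$$

*Proof.* The implication ⇐ follows from (1). For ⇒, Lemma 2(i) gives $\nu(u,u')\ge k+1$. We show by induction on $k$ that this inequality alone implies the right side. For $k=0$, the words $p,p',s,s'$ are empty, and the inequality says that $h(w)=h(w')$.

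Let $k\ge1$. Write $p=\alpha\varphi(p_1)$ and $s=\varphi(s_1)\beta$, where $|\alpha|,|\beta|\le1$, $p_1$ is a proper suffix of a $(k-1)$-block, and $s_1$ is a proper prefix of one. Then
$$u=\alpha\,\varphi(v)\,\beta,\qquad v=p_1\varphi^{k-1}(w)s_1.$$
Decompose $u'$ in the same way, and put $N=|u|$. A pair $\varphi(c)$ starting at position $i$ contributes $h(c)X^i(1-X)$ to $H_u$. Hence
$$H_u(1)=h(\alpha)+h(\beta),\qquad \frac{dH_u}{dX}(1)=N\,h(\beta)-h(v\beta).$$
Since $v$ contains both letters, $|h(v\beta)|\le|v|-1<N/2$. Therefore
$$h(\beta)\ \text{ is the integer nearest to }\ \frac1N\,\frac{dH_u}{dX}(1).$$
The same holds for $u'$.

As $\nu(u,u')\ge2$, the polynomials $H_u$ and $H_{u'}$ have the same value and derivative at $1$. So $h(\beta)=h(\beta')$, and then $h(\alpha)=h(\alpha')$. A word of length at most $1$ is determined by its height, so $\alpha=\alpha'$ and $\beta=\beta'$.

Now $|v|=|v'|$, and Lemma 2(ii) gives $\nu(v,v')=\nu(u,u')-1\ge k$. By induction, $p_1=p_1'$, $s_1=s_1'$ and $w\sim_1w'$. ∎

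The *type* of a word $awb$, where $a,b$ are letters, is the triple $(a,b,h(awb))$. At a fixed length, knowing the type is the same as knowing $a$, $b$ and the abelian class of $w$. Let $e_z(n)$ be the number of types of factors of $z$ of length $n+1$.

**Corollary 4.** *Let $k\ge0$ and $q=2^k$. If every factor of $z$ of length $n-1$ contains both letters, then*
$$\mathsf b^{k+1}_{\varphi^k(z)}(qn)=\rho_z(n)+(q-1)\,e_z(n).$$

*Proof.* Sort the factors of $\varphi^k(z)$ of length $qn$ by their starting position $r$ modulo $q$.

- For $r=0$, they are the words $\varphi^k(w)$, where $w$ is a factor of $z$ of length $n$.
- For $0<r<q$, they are the words $p\,\varphi^k(w)\,s$, where $awb$ is a factor of $z$ of length $n+1$, $p$ is the suffix of $\varphi^k(a)$ of length $q-r$, and $s$ is the prefix of $\varphi^k(b)$ of length $r$.

The two $k$-blocks differ at every position, so in the second case $(p,s)$ determines $(r,a,b)$, and conversely. By Lemma 3, the residue $0$ gives $\rho_z(n)$ classes, each other residue gives $e_z(n)$ classes, and different residues share no class. ∎

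## 5. Proof of Theorem B(a)

If $y$ is aperiodic, so is $\varphi(y)$, since its letters at even positions spell $y$.

**Lemma 5.** *For each $n\ge1$, the set of types of the length-$(n+1)$ factors of $\varphi(y)$ is the same for all aperiodic $y$. For $n\ge2$ we have $e_{\varphi(y)}(n)=6$, and $\rho_{\varphi(y)}(n)$ is $2$ for odd $n$ and $3$ for even $n$.*

*Proof.* We start with a standard fact (compare [RSZ, Lemma 3.2]). For each $d\ge1$, the pairs $(y_i,y_{i+d})$ of an aperiodic word $y$ include both $(0,1)$ and $(1,0)$. Otherwise $y$ would be monotone, hence eventually constant, on each residue class modulo $d$. They also include a pair of equal letters, since otherwise $y$ would have period $2d$.

The factors of $\varphi(y)$ of length $n+1$ have the following types.

| $n$ | starting position | first letter $a$ | last letter $b$ | height |
|---|---|---|---|---|
| $2m$ | $2i$ | $y_i$ | $y_{i+m}$ | $h(b)$ |
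| $2m$ | $2i+1$ | $\bar y_i$ | $\bar y_{i+m}$ | $h(a)$ |
| $2m+1$ | $2i$ | $y_i$ | $\bar y_{i+m}$ | $0$ |
| $2m+1$ | $2i+1$ | $\bar y_i$ | $y_{i+m+1}$ | $h(a)+h(b)$ |

Let $n$ be even. The unequal pairs of $y$ give the four types $(a,\bar a,\pm1)$. Any one equal pair gives both types $(a,a,h(a))$, one from each row.

Let $n$ be odd. The only possible types with different end letters are the two types $(a,\bar a,0)$. Both occur, by the standard fact applied to $\varphi(y)$. Equal end letters come from the unequal pairs of $y$. These give both types $(a,a,2h(a))$ in the last row and, exactly when $m\ge1$, both types $(a,a,0)$ in the third row.

These lists do not depend on $y$, and they give the stated values of $e$ and $\rho$. ∎

*Proof of Theorem B(a).* Fix $1\le j\le k$, and let $z=\varphi(y')$ with $y'$ aperiodic. The factors of $\varphi^{j-1}(z)$ are the factors of the two $(j-1)$-blocks, together with the words $p\,\varphi^{j-1}(w)\,s$, where $awb$ is a factor of $z$, $p$ is a suffix of $\varphi^{j-1}(a)$, and $s$ is a prefix of $\varphi^{j-1}(b)$.

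By (1), the $\sim_j$-class of such a word depends only on $p$, $s$ and the abelian class of $w$. So the set of $\sim_j$-classes of factors of $\varphi^{j}(y')$ is determined by the types occurring in $z$ at each length. By Lemma 5, it does not depend on $y'$. Taking $y'=\varphi^{k-j}(y)$ and $y'=t$ gives $\mathsf b^j_{\varphi^k(y)}=\mathsf b^j_t$.

Any suffix $x$ of $\varphi^k(y)$ itself has a suffix $\varphi^k(y'')$ with $y''$ aperiodic. Hence
$$\mathsf b^j_t=\mathsf b^j_{\varphi^k(y'')}\le\mathsf b^j_x\le\mathsf b^j_{\varphi^k(y)}=\mathsf b^j_t.\qquad∎$$

## 6. Proof of Theorem B(b)

We need two facts about heights.

**Lemma 6.** *Let $n\ge2$. Suppose that, at each of the lengths $n-1$ and $n$, every height of a factor of $z$ is attained at infinitely many positions.*

**(i)** *If $\rho_z(n)\le2$, then $e_z(n)\le6$.*

**(ii)** *If $\rho_z(n-1)$, $\rho_z(n)$ and $\rho_z(n+1)$ are all at least $3$, then $e_z(n)\ge6$.*

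*Proof.* Put $r=\rho_z(n)$. Call the $r-1$ integers between consecutive heights of length-$n$ factors the *midpoints*.

Consider a factor $awb$ of length $n+1$. If $a\ne b$, then $aw$ and $wb$ have the two heights $h(w)\pm1$, so $h(awb)=h(w)$ is a midpoint. Conversely, the sliding window of length $n$ crosses every midpoint in both directions, because it returns infinitely often to its extreme heights. So exactly $2(r-1)$ types have $a\ne b$.

A type with $a=b$ is determined by $a$ and $h(aw)$, so there are at most $2r$ such types. These counts prove (i), and they prove (ii) when $r\ge4$.

For (ii) with $r=3$, we need two types with equal end letters. Let the heights at length $n$ be $c-2,c,c+2$, so that the midpoints are $c\pm1$.

- Since $\rho_z(n+1)\ge3$, some factor $awb$ of length $n+1$ has a height that is not a midpoint. Then $a=b$. The heights of $awa$, $aw$, $w$ must be $c+3,c+2,c+1$ or $c-3,c-2,c-1$. So $h(w)$ is a midpoint.
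- Since $\rho_z(n-1)\ge3$, some factor $w'$ of length $n-1$ occurs at a positive position and has a height that is not a midpoint. Its extension $a'w'b'$ then has $a'=b'$.

The two types differ, because $h(w)\ne h(w')$. ∎

**Lemma 7.** *If $\rho_z(n)\ge3$ for all large even $n$ and $\rho_z(n)\le2$ for all large odd $n$, then $z$ has a suffix of the form $\varphi(y)$.*

*Proof.* Let $M(n)$ and $m(n)$ be the largest and smallest heights at length $n$. Each changes by $\pm1$ when $n$ increases by $1$, and $M(n)-m(n)=2(\rho_z(n)-1)$. For large $n$, this difference must therefore alternate between $2$ and $4$, with $M$ and $m$ moving in opposite directions. So there is a constant $c$ such that the extreme heights are $c\pm1$ for large odd $n$ and $c\pm2$ for large even $n$.

For large odd $n$, the inequalities $M(2n)\le2M(n)$ and $m(2n)\ge2m(n)$ give $c\ge0$ and $c\le0$. Thus all long factors of odd length have height $\pm1$, and some factor $w$ of even length has height $2$.

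Let $wz'$ be a suffix of $z$. For every long prefix $u$ of $z'$ of odd length, both $h(u)$ and $h(wu)=h(u)+2$ lie in $\{-1,1\}$. Hence $h(u)=-1$. So each such prefix is followed by $01$ or $10$, as required. ∎

*Proof of Theorem B(b).* Since $x$ is recurrent, it has the same factors as each of its suffixes. If it were ultimately periodic, we would have $\rho_x(n)=1$ at all multiples of a period. This contradicts the hypothesis for $j=1$ and Lemma 5. So $x$ is aperiodic.

We prove by induction on $j=0,\dots,k$ that $x$ has a suffix of the form $\varphi^j(z)$. This is trivial for $j=0$. Suppose it holds for some $j<k$, and put $q=2^j$. Note that $z$ is aperiodic.

*Step 1: the counting identity.* The word $t=\varphi(t)$ contains neither $000$ nor $111$. So the hypothesis, Corollary 4 and Lemma 5 give
$$\mathsf b^{j+1}_x(qn)=\mathsf b^{j+1}_t(qn)=\rho_t(n)+6(q-1)\qquad\text{for large }n.\tag{2}$$

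By Lemma 2, $\varphi^j$ sends equally long words of different heights to $\sim_{j+1}$-inequivalent words. Hence $\rho_z(n)\le\mathsf b^{j+1}_x(qn)$, and $\rho_z$ is bounded.

It follows that the runs of equal letters in $z$ have bounded length. Indeed, each letter occurs infinitely often in $z$, so the heights of $a^n$ and of the length-$n$ prefix of $z$ differ by an amount tending to infinity. Thus $a^n$ is not a factor for large $n$.

So Corollary 4 applies, for all $n$ beyond one threshold, to $z$ and to every suffix $z'$ of $z$. Each $\varphi^j(z')$ has the same factors as $x$. By (2), there is an $n_0\ge2$, independent of $z'$, such that
$$\rho_{z'}(n)+(q-1)\,e_{z'}(n)=\rho_t(n)+6(q-1)\qquad(n\ge n_0).\tag{3}$$
Neither term on the left can increase on passing to a suffix, so $\rho_{z'}(n)=\rho_z(n)$ for every $z'$. Thus every height at a length $n\ge n_0$ is attained infinitely often, and Lemma 6 applies to $z$ for $n>n_0$.

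*Step 2: the abelian complexity of $z$.* Use (3) with $z'=z$.

Let $n$ be large and even, so that $\rho_t(n)=3$. If $\rho_z(n)\le2$, then $e_z(n)\le6$ by Lemma 6(i), and the left side of (3) is too small. Hence $\rho_z(n)\ge3$.

Let $n$ be large and odd, so that $\rho_t(n)=2$. We have just shown that $\rho_z(n\pm1)\ge3$. If $\rho_z(n)\ge3$, then $e_z(n)\ge6$ by Lemma 6(ii), and the left side of (3) is too large. Hence $\rho_z(n)\le2$.

By Lemma 7, $z$ has a suffix $\varphi(z_1)$. So $x$ has the suffix $\varphi^{j+1}(z_1)$, and the induction is complete.

*Step 3: from a suffix to the whole word.* We now know that $x$ has a suffix $\varphi^k(z)$. By recurrence, every prefix of $x$ occurs in it. Choose $0\le r<2^k$ such that infinitely many prefixes occur there at positions congruent to $-r$ modulo $2^k$. Then the first $r$ letters of $x$ form a proper suffix $p$ of a $k$-block, and the rest of $x$ is a concatenation of $k$-blocks. Thus $x=p\,\varphi^k(y)$, and $y$ is aperiodic because $x$ is. ∎
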